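\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\std}{\operatorname{std}}

\begin{document}
\title{Tropical Representations and Division in Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-complete to decide whether one Young tableau is a right, left or two-sided divisor of another in the plactic monoid, when the alphabet is part of the input. It follows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm finds a quotient whenever one exists. This settles the worst-case complexity of the division problem behind Brown's plactic key agreement, for which an algorithm of Monico had raised the possibility of a polynomial time solution. Hardness persists for standard tableaux: it is NP-complete to decide whether some permutation with a given insertion tableau ends in a given sequence. The main tool is the tropical representation of Johnson and Kambites.
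\end{abstract}

\maketitle

The \textit{plactic monoid} consists of the semistandard Young tableaux, multiplied by means of Schensted's insertion algorithm \cite{Schensted}. Knuth \cite{Knuth} found its defining relations, and its theory was developed by Lascoux and Sch\"utzenberger \cite{LS}. Much of its usefulness comes from the ways in which its elements factorise. For instance, the number of ways to write a given tableau as a product of two tableaux of prescribed shapes is a Littlewood--Richardson coefficient \cite[Chapter 5]{Fulton}. Thanks to the saturation theorem of Knutson and Tao \cite{KT}, one can decide in polynomial time whether such a factorisation exists \cite{DLM}.

In the \textit{division problem} one of the two factors is prescribed instead: given tableaux $T$ and $U$, we seek a tableau $V$ with $VU=T$. The monoid is not cancellative (already $12\cdot 1=21\cdot 1$), so undoing the insertions one letter at a time involves choices, and a choice may turn out to be wrong only much later. Over a fixed finite alphabet this causes no real difficulty, since there are only polynomially many candidates for $V$. Indeed, much more is known in that setting: the monoid is biautomatic, by work of Cain, Gray and Malheiro \cite{CGM}, and Turaev \cite{Turaev} has shown that its first order theory is decidable. Turaev also proved that solvability of equations is decidable over an infinite alphabet.

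The efficiency of division over large alphabets has been studied because of its role in cryptography. Brown \cite{Brown} proposed a key agreement scheme whose security requires division to be hard. Monico \cite{Monico} then found a probabilistic algorithm, based on a metric on the monoid, which is fast in practice and solved within minutes a challenge previously estimated to cost $2^{128}$ steps. Brown \cite{Brown} records that the running time of this algorithm could be polynomial in the size of the tableaux. To our knowledge, neither a polynomial time algorithm nor any hardness result has been established. The aim of this paper is to settle the matter by showing that division is NP-complete. Thus neither Monico's algorithm nor any other can divide in expected polynomial time on all instances, unless $\mathrm{RP}=\mathrm{NP}$.

Our method comes from the work of Johnson and Kambites \cite{JK} on semigroup identities. Extending Greene's theorem \cite{Greene}, they represented each plactic monoid faithfully by \textit{tropical} (max-plus) matrices, with rows and columns indexed by sets of letters. These matrices are exponentially large, so we never compute with them. We use them instead to read an equation $VU=T$ as a system of conditions on the unknown $V$. Each entry of the matrix of $T$ is a maximum of many terms. That no term exceeds the entry gives upper bounds on entries of the matrix of $V$, and that some term attains it gives lower bounds. We construct $T$ and $U$ so that the lower bounds force a choice at each vertex of a graph, while the upper bounds force the choices to describe a large independent set.

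Section~\ref{sec_prelim} recalls the representation and computes it on products of decreasing words. Section~\ref{sec_construction} associates words with a graph. Section~\ref{sec_forward} shows that large independent sets give quotients, and Section~\ref{sec_backward} that every quotient gives a large independent set. Section~\ref{sec_complexity} deduces the main theorem, together with its versions for left divisors, two-sided divisors and permutations.

\section{Preliminaries}\label{sec_prelim}

Write $[n]=\{1,\dots,n\}$, and $[p,q]$ for the set of integers $y$ with $p\le y\le q$. Two words over $[n]$ are \textit{Knuth equivalent} if Schensted's algorithm assigns them the same tableau. The equivalence classes form the plactic monoid $\mathbb{P}_n$, and we let a word stand for its class and for its tableau. The first row of a tableau is its longest. The \textit{content} of a word is the function counting the occurrences of each letter; it depends only on the tableau. See \cite{Fulton} or \cite[Chapter 5]{Lothaire} for these and the other standard facts about tableaux which we use.

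If $T=VU$ we call $U$ a \textit{right divisor} of $T$ and $V$ a \textit{quotient}. In algorithmic problems a tableau is given by listing its entries, and $n$ is part of the input.

For a subset $S$ of $[n]$, let $S^i$ be its $i$th smallest element. For sets of the same size we write $S\le S'$ if $S^i\le (S')^i$ for all $i$, or equivalently if $|S\cap[y]|\ge|S'\cap[y]|$ for all $y$. A \textit{chain} is a weakly increasing sequence of sets of the same size. Given $P\le Q$ and a word $w=w_1\cdots w_l$, define
$$\rho(w)_{P,Q}\ =\ \max_{P\le S_1\le\dots\le S_l\le Q}\ \bigl|\{\,t : w_t\in S_t\,\}\bigr| .$$
We omit the braces from singleton sets. Thus $\rho(w)_{p,q}$ is the greatest length of a weakly increasing subsequence of $w$ with letters in $[p,q]$, and $\rho(w)_{p,p}$ is the number of occurrences of $p$. For $1\le k\le q\le n$ we put
$$\gamma_{k,q}(w)\ =\ \rho(w)_{[k],[q-k+1,q]} .$$
The sets lying between $[k]$ and $[q-k+1,q]$ are exactly the $k$-element subsets of $[q]$.

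\begin{theorem}[Johnson and Kambites {\cite[Section 2]{JK}}]\label{thm_JK}
The numbers $\rho(w)_{P,Q}$ depend only on the tableau of $w$, and for all words $v$ and $w$,
\begin{equation}\label{eq_product}
\rho(vw)_{P,Q}\ =\ \max_{P\le S\le Q}\bigl(\rho(v)_{P,S}+\rho(w)_{S,Q}\bigr).
\end{equation}
Moreover, $\gamma_{k,q}(w)$ is the number of entries at most $q$ in the first $k$ rows of the tableau of $w$. In particular, the numbers $\gamma_{k,q}(w)$ determine this tableau.
\end{theorem}

We need some elementary properties of these numbers. The last of them is an instance of the familiar Monge inequality for longest paths in a planar network.

\begin{lemma}\label{lemma_basic}
Let $w$ be a word over $[n]$.
\begin{itemize}
\item[(i)] If $P'\le P\le Q\le Q'$ then $\rho(w)_{P,Q}\le\rho(w)_{P',Q'}$.
\item[(ii)] If $P\le Q$ and the intervals $[P^i,Q^i]$ are pairwise disjoint, then $\rho(w)_{P,Q}=\sum_i\rho(w)_{P^i,Q^i}$.
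\item[(iii)] If $a<b<c$ are consecutive letters then
$$\rho(w)_{a,c}+\rho(w)_{b,b}\ \le\ \rho(w)_{a,b}+\rho(w)_{b,c}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate. In (ii), the sequences $S_1^i\le\dots\le S_l^i$ can be chosen independently for different $i$, and no letter lies in two of the intervals.

For (iii), write $w=uu'u''$ so that a longest weakly increasing subsequence over $[a,c]$ consists of the $a$'s of $u$, the $b$'s of $u'$ and the $c$'s of $u''$. The $a$'s of $u$ followed by the $b$'s of $u'u''$ form a weakly increasing subsequence, as do the $b$'s of $uu'$ followed by the $c$'s of $u''$. The lengths of these two add up to the left-hand side.
\end{proof}

For a function $f$ from $[n]$ to the non-negative integers, we write $f(S)=\sum_{y\in S}f(y)$, and
$$D(f)\ =\ n^{f(n)}\cdots 2^{f(2)}1^{f(1)}$$
for the weakly decreasing word with content $f$.

\begin{lemma}\label{lemma_decreasing}
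For any such functions $f_1,\dots,f_l$ and any $P\le Q$,
$$\rho\bigl(D(f_1)\cdots D(f_l)\bigr)_{P,Q}\ =\ \max_{P\le S_1\le\dots\le S_l\le Q}\ \sum_{t=1}^l f_t(S_t).$$
\end{lemma}
\begin{proof}
By \eqref{eq_product} it is enough to treat a single word $w=D(f)$. Constant chains show that $\rho(w)_{P,Q}\ge f(S)$ whenever $P\le S\le Q$.

Conversely, take a chain $(S_t)$ attaining $\rho(w)_{P,Q}$, and let $Y$ be the set of letters $w_t$ with $w_t\in S_t$. For fixed $i$ the sequence $S_t^i$ weakly increases with $t$, whereas $w_t$ weakly decreases, so the equation $S_t^i=w_t$ holds for at most one value of the letter $w_t$. Hence $Y$ is a partial transversal of the family of intervals $[P^i,Q^i]$. The partial transversals are the independent sets of a matroid \cite{EF} (here a lattice path matroid \cite{BMN}), and $P$ is a full transversal, so $Y$ is contained in a full transversal $S$.

The representatives in $S$ of the first $i$ intervals are at most $Q^i$, and those of the intervals from the $i$th onwards are at least $P^i$. Therefore $P\le S\le Q$, and $\rho(w)_{P,Q}\le f(Y)\le f(S)$.
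\end{proof}

\section{Words Associated with a Graph}\label{sec_construction}

From now until the end of Section~\ref{sec_backward} we fix a graph $G$ with vertex set $[m]$, where $m\ge2$, and with edges $E_1,\dots,E_h$, regarded as two-element subsets of $[m]$. We also fix an integer $K$ with $0\le K\le m$.

For each vertex $i$ we take a \textit{block} $B_i$ of $h+6$ consecutive letters, named in increasing order
$$g_i\ <\ (x_{ij}: i\notin E_j)\ <\ a_i<b_i<c_i<d_i<e_i\ <\ (x_{ij}: i\in E_j).$$
Here $j$ ranges over $[h]$, and the letters within each bracket are ordered by $j$. The whole alphabet is
$$\ell_0<\dots<\ell_h\ <\ B_1<\dots<B_m\ <\ r_0<\dots<r_h ,$$
and we identify it with $[n]$, where $n=2(h+1)+m(h+6)$.

We partition the alphabet into \textit{tiers}, listed in the following order:
\begin{itemize}
\item $\{g_1\},\dots,\{g_m\}$;
\item $\{a_1,d_1,e_1\},\dots,\{a_m,d_m,e_m\}$;
\item $\{\ell_0,r_0\}$, followed by $\{b_1\},\dots,\{b_m\}$;
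\item for $j=1,\dots,h$ in turn, $\{\ell_j,r_j\}$ followed by $\{x_{1j}\},\dots,\{x_{mj}\}$;
\item $\{c_1\},\dots,\{c_m\}$.
\end{itemize}
The \textit{level} $\lv(y)$ of a letter is the position of its tier in this list, counted from the end. Now list the letters themselves, tier by tier and in increasing order within each tier. The \textit{priority} $\pr(y)$ is the position of $y$ in this second list, again counted from the end. Thus $g_1$ has priority $n$, and $c_m$ has priority $1$.

Put $w_j=2(h+1-j)$ for $0\le j\le h$, so that $w_0,\dots,w_h$ decrease in steps of $2$ and $w_h=2$. For a set of vertices $I\subseteq[m]$, Figure~\ref{fig_block} defines three functions $\zeta_I$, $\pi$ and $\mu$ on the blocks; they are zero outside the blocks.

\begin{figure}[ht]
$$\begin{array}{l|c|c|ccccc|c}
 & g_i & x_{ij}\ (i\notin E_j) & a_i & b_i & c_i & d_i & e_i & x_{ij}\ (i\in E_j)\\
\hline
\zeta_I,\ \text{if } i\notin I & 0&0&0&1&0&0&0&0\\
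\zeta_I,\ \text{if } i\in I & 0&0&0&0&1&0&0&0\\
\pi & 0&0&0&0&1&0&1&0\\
\mu & 0&w_j&w_0&w_0&0&w_0&w_0&w_j
\end{array}$$
\caption{The functions $\zeta_I$, $\pi$ and $\mu$ on the block $B_i$.}
\label{fig_block}
\end{figure}

Define a function $\eta$ by $\eta(\ell_0)=mw_0$ and $\eta(\ell_j)=mw_j+2$ for $j\in[h]$, with $\eta$ zero on all other letters. A \textit{threshold} is a function $\theta$ which takes integer values $\theta_j\in[0,m]$ on the letters $\ell_j$ and is zero on all other letters. Put
$$\Lambda\ =\ 1+2m(h+2)+\pi([n])+\mu([n])+\eta([n]).$$
Given $I$ and $\theta$, we consider the five non-negative functions
$$f_1=\Lambda\pr-\zeta_I-\theta,\qquad f_2=\zeta_I,\qquad f_3=\pi,\qquad f_4=\mu,\qquad f_5=\Lambda\lv+\eta+\theta,$$
and the words
$$V(I,\theta)=D(f_1)D(f_2),\qquad U(\theta)=D(f_3)D(f_4)D(f_5).$$
The content of the product $V(I,\theta)U(\theta)$ is
$$\omega\ =\ \Lambda(\pr+\lv)+\pi+\mu+\eta ,$$
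which depends on neither $I$ nor $\theta$. We call the pair $(I,\theta)$ \textit{admissible} if
$$m-|I|\le\theta_0\qquad\text{and}\qquad |I\cap E_j|\le\theta_j\ \text{ for all } j\in[h].$$

Two thresholds will be used. The threshold $\theta^\circ$ has all values $\theta^\circ_j=m$, so that $(I,\theta^\circ)$ is admissible for every $I$. The threshold $\theta^*$ has $\theta^*_0=m-K$ and $\theta^*_j=1$ for $j\in[h]$, so that $(I,\theta^*)$ is admissible exactly when $I$ is an independent set of size at least $K$. Our instance of the division problem is
\begin{equation}\label{eq_instance}
T=V(\emptyset,\theta^\circ)\,U(\theta^\circ),\qquad U=U(\theta^*).
\end{equation}

\begin{remark}
The construction is best understood through Lemma~\ref{lemma_decreasing}. The large multiples of $\Lambda$ in $f_1$ and $f_5$ fix the first set of an optimal chain, and very nearly fix the last. Most optimal chains are therefore constant, and see only the content $\omega$. There are two exceptions. A chain may move inside $[a_i,e_i]$, and it then detects that one of $b_i$ and $c_i$ has been chosen, but not which. Or it may exchange $\ell_j$ for $r_j$, moving across all the blocks. This is profitable exactly when the $j$th admissibility condition fails.
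\end{remark}

We finish with some notation for chains of the second kind. For $0\le j\le h$, let $\Sigma_j$ be the set of letters whose priority is at least that of $\ell_j$, and let $\Sigma_j'=(\Sigma_j\setminus\{\ell_j\})\cup\{r_j\}$. Then
\begin{align*}
\Sigma_0\cap B_i&=\{g_i,a_i,d_i,e_i\},\\
\Sigma_j\cap B_i&=\{g_i,a_i,b_i,d_i,e_i\}\cup\{x_{ij'}:j'<j\}\qquad(j\in[h]).
\end{align*}
Since $\ell_j$ and $r_j$ have the same level,
\begin{equation}\label{eq_toll}
f_5(\Sigma_j')\ =\ f_5(\Sigma_j)-\eta(\ell_j)-\theta_j .
\end{equation}
When $j$ is understood and $|S|=|\Sigma_j|$, we write
$$\delta_S(y)\ =\ |\Sigma_j\cap[y]|-|S\cap[y]| .$$
Thus $S\le S'$ if and only if $\delta_S\le\delta_{S'}$ pointwise. The function $\delta_{\Sigma_j}$ is zero, and $\delta_{\Sigma_j'}$ is the indicator function of $[\ell_j,r_j-1]$, an interval containing all the blocks.

\section{From Independent Sets to Quotients}\label{sec_forward}

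In this section we show that all admissible pairs give the same tableau. The first step is to bound what a chain can gain by exchanging $\ell_j$ for $r_j$.

\begin{lemma}\label{lemma_gain}
Let $I\subseteq[m]$ and $0\le j\le h$, and suppose $\Sigma_j\le S_2\le S_3\le S_4\le\Sigma_j'$. Then
$$\zeta_I(S_2)+\pi(S_3)+\mu(S_4)-(\zeta_I+\pi+\mu)(\Sigma_j)\ \le\ \eta(\ell_j)+
\begin{cases} m-|I| & \text{if } j=0,\\ |I\cap E_j| & \text{if } j\ge1.\end{cases}$$
\end{lemma}
\begin{proof}
Write $\Sigma=\Sigma_j$. For $S\in\{S_2,S_3,S_4\}$, say that a letter is \textit{added} in $S$ if it lies in $S\setminus\Sigma$, and \textit{dropped} if it lies in $\Sigma\setminus S$. The function $\delta_S$ takes only the values $0$ and $1$. It rises at each dropped letter, falls at each added letter, and is otherwise constant. Hence added and dropped letters alternate, and
\begin{equation}\label{eq_added}
\delta_S(y-1)=1\quad\text{and}\quad\delta_S(y)=0\qquad\text{whenever $y$ is added in $S$.}
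\end{equation}

Fix a vertex $i$, and omit the subscript $i$ from $B_i$ and its letters $g_i,a_i,\dots,e_i$. The contribution of $B$ to the left-hand side is $\Gamma+\Delta$, where
\begin{align*}
\Gamma&=\zeta_I(S_2\cap B)+\pi(S_3\cap B)-(\zeta_I+\pi)(\Sigma\cap B),\\
\Delta&=\mu(S_4\cap B)-\mu(\Sigma\cap B).
\end{align*}
We shall prove that
\begin{equation}\label{eq_block}
\Gamma+\Delta\ \le\ w_j+\begin{cases}
\zeta_I(b) & \text{if } j=0,\\
1+\zeta_I(c) & \text{if } j\ge1 \text{ and } i\in E_j,\\
0 & \text{if } j\ge1 \text{ and } i\notin E_j.
\end{cases}
\end{equation}
The lemma follows on summing over $i$, since the three functions vanish outside the blocks and $|E_j|=2$.

Every letter of $B\setminus\Sigma$ has $\mu$-value at most $w_j$, and every letter of $B\cap\Sigma$ other than $g$ has $\mu$-value at least $w_j$. Between any two letters of $B$ added in $S_4$ there is a dropped letter, and it is not $g$, because $g$ is the least letter of $B$. Pairing added letters with dropped ones, we obtain two bounds.
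\begin{itemize}
\item[(A)] If $y\in B$ is added in $S_4$, then $\Delta\le\mu(y)$.
\item[(B)] If no letter of $B$ is added in $S_4$, or if the greatest such letter is followed by a dropped letter of $B$, then $\Delta\le0$.
\end{itemize}
In particular $\Delta\le w_j$. As for $\Gamma$, the letter $e$ lies in $\Sigma$, so only $b$ and $c$ can contribute positively, and $b$ can do so only when $j=0$.

\textbf{Case 1.} Suppose $c\notin S_2\cup S_3$. Then $\Gamma\le\zeta_I(b)$ if $j=0$, and $\Gamma\le0$ if $j\ge1$. Together with $\Delta\le w_j$, this gives \eqref{eq_block}.

\textbf{Case 2.} Suppose $c\in S_2\cup S_3$. Since $c\notin\Sigma$ and $b=c-1$, it follows from \eqref{eq_added} that $\delta_{S_2}(b)=1$ or $\delta_{S_3}(b)=1$, and hence $\delta_{S_4}(b)=1$.

If no letter of $B$ greater than $b$ is added in $S_4$, then $\Delta\le0$ by (B). Indeed, if $y\le b$ is the greatest added letter of $B$, then $\delta_{S_4}(y)=0$, so some letter in $[y+1,b]$ is dropped.

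Otherwise (A) bounds $\Delta$ by the $\mu$-value of some letter of $B\setminus\Sigma$ greater than $b$. Such a letter is either $c$, or $x_{ij'}$ with $j'\ge\max(j,1)$ and $i\in E_{j'}$.

In both situations, therefore, $\Delta\le w_j-2$ unless $j\ge1$ and $i\in E_j$. Since always $\Gamma\le2$, this proves the first and third lines of \eqref{eq_block}. The second line holds because $\Delta\le w_j$, and $\Gamma\le1+\zeta_I(c)$ when $j\ge1$.
\end{proof}

\begin{lemma}\label{lemma_same}
For every admissible pair $(I,\theta)$ we have $V(I,\theta)U(\theta)=T$ in $\mathbb{P}_n$. Moreover,
\begin{equation}\label{eq_testvalue}
\gamma_{|\Sigma_j|,n}(T)\ =\ \omega(\Sigma_j)\qquad\text{for } 0\le j\le h .
\end{equation}
\end{lemma}
\begin{proof}
Fix $1\le k\le q\le n$ and let $\gamma=\gamma_{k,q}(V(I,\theta)U(\theta))$. Since $(\emptyset,\theta^\circ)$ is admissible, the first claim will follow from Theorem~\ref{thm_JK} once we show that $\gamma$ is the same for all admissible pairs.

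By Lemma~\ref{lemma_decreasing}, $\gamma$ is the greatest weight $\sum_t f_t(S_t)$ of a chain $S_1\le\dots\le S_5$ of $k$-element subsets of $[q]$. This weight has the form
$$\Lambda\bigl(\pr(S_1)+\lv(S_5)\bigr)+\varepsilon .$$
Since $\zeta_I([n])+\theta([n])\le m(h+2)$, we have
$$-m(h+2)\ \le\ \varepsilon\ \le\ m(h+2)+\pi([n])+\mu([n])+\eta([n]),$$
so two values of $\varepsilon$ differ by less than $\Lambda$.

Let $R$ consist of the $k$ letters of highest priority in $[q]$. Among the $k$-element subsets of $[q]$, the set $R$ is the only one maximising $\pr$, and it also maximises $\lv$. Comparison with the constant chain at $R$ shows that every optimal chain has $S_1=R$ and $\lv(S_5)=\lv(R)$. Let $X$ be the tier containing the letter of lowest priority in $R$. The condition on levels says that
$$S_5\setminus X\ =\ R\setminus X .$$
There are three cases.

\textbf{Case 1.} Suppose $X\cap[q]\subseteq R$, as is always so when $X$ is a singleton. Then $S_5=R$, so an optimal chain is constant and $\gamma=\omega(R)$.

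\textbf{Case 2.} Suppose $X=\{a_i,d_i,e_i\}$ and $X\cap[q]\not\subseteq R$; we omit the subscript $i$. Either $R\cap X=\{a\}$ and $d\le q$, or $R\cap X=\{a,d\}$ and $e\le q$. Put $s=|R\cap X|$, and note that $b,c\notin R$.

The sets $S_1$ and $S_5$ of an optimal chain agree outside the interval $[a,e]$. Hence so do all five sets, and each has $s$ elements in this interval. The letters outside the interval contribute $\omega(R\setminus X)$ to the weight. Inside it, $f_1$ contributes $\Lambda\pr(R\cap X)$ and $f_5$ contributes $s\Lambda\lv(a)$, while $f_2$, $f_3$ and $f_4$ contribute at most $1$, $s$ and $sw_0$ respectively.

These three bounds are attained simultaneously. If $y\in\{b,c\}$ is the letter with $\zeta_I(y)=1$, we may take the following chain inside $[a,e]$:
\begin{align*}
&\{a\}\le\{y\}\le\{c\}\le\{d\}\le\{d\} &&\text{if } s=1,\\
&\{a,d\}\le\{y,d\}\le\{c,e\}\le\{d,e\}\le\{d,e\} &&\text{if } s=2 .
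\end{align*}
Thus
$$\gamma\ =\ \omega(R\setminus X)+\Lambda\pr(R\cap X)+s\Lambda\lv(a)+1+s+sw_0 ,$$
which involves neither $I$ nor $\theta$.

\textbf{Case 3.} Suppose $X=\{\ell_j,r_j\}$ and $X\cap[q]\not\subseteq R$. Then $r_j\le q$, so $\Sigma_j\subseteq[q]$ and $R=\Sigma_j$. Hence $S_5$ is $\Sigma_j$ or $\Sigma_j'$. In the first case the chain is constant and has weight $\omega(\Sigma_j)$. In the second, Lemma~\ref{lemma_gain} and \eqref{eq_toll} show that its weight is at most
$$\omega(\Sigma_0)+m-|I|-\theta_0\quad\text{if } j=0,\qquad \omega(\Sigma_j)+|I\cap E_j|-\theta_j\quad\text{if } j\ge1 .$$
By admissibility this is at most $\omega(\Sigma_j)$, so $\gamma=\omega(\Sigma_j)$.

This proves the first claim. Equation \eqref{eq_testvalue} is Case 3 with $q=n$.
\end{proof}

Applying the lemma with $\theta=\theta^*$ gives one half of the reduction.

\begin{theorem}\label{thm_forward}
If $I$ is an independent set of size at least $K$ in $G$, then $V(I,\theta^*)\,U=T$.
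\end{theorem}

\section{From Quotients to Independent Sets}\label{sec_backward}

Throughout this section $V$ is an arbitrary word such that $VU=T$ in $\mathbb{P}_n$, where $T$ and $U$ are given by \eqref{eq_instance}. The functions $f_3,f_4,f_5$ are those defining $U$, so that the threshold in $f_5$ is $\theta^*$. We do not claim that $V$ has the form $V(I,\theta^*)$. Its content, however, must be
$$\nu\ =\ \omega-f_3-f_4-f_5\ =\ \Lambda\pr-\theta^* .$$
For each vertex $i$ we define the non-negative integers
$$\xi_i=\rho(V)_{a_i,b_i}-\nu(a_i),\qquad \xi_i'=\rho(V)_{b_i,c_i}-\nu(b_i).$$
The first lemma uses the fact that the maximum in \eqref{eq_product} is attained.

\begin{lemma}\label{lemma_choice}
For every vertex $i$ we have $\xi_i+\xi_i'\ge1$.
\end{lemma}
\begin{proof}
Omit the subscript $i$, and put $C=w_0+\Lambda\lv(a)$. On $[a,e]$ the function $f_5$ has maximum $\Lambda\lv(a)$, attained at $a$, $d$ and $e$. Lemma~\ref{lemma_decreasing} and Figure~\ref{fig_block} give
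$$\rho(U)_{y,d}=C+1\ \text{ for } y\in\{a,b,c\},\qquad \rho(U)_{d,d}=C,\qquad \rho(U)_{d,e}=C+1 .$$
For the word defining $T$, the chain $a\le b\le c\le d\le d$ maximises each of the five functions over $[a,e]$. Therefore
$$\rho(T)_{a,d}\ =\ \rho(T)_{a,e}\ =\ \nu(a)+C+2 .$$

By \eqref{eq_product} we have $\rho(V)_{a,d}+\rho(U)_{d,e}\le\rho(T)_{a,e}$, so that $\rho(V)_{a,d}\le\nu(a)+1$. Now consider the equation
$$\nu(a)+C+2\ =\ \rho(T)_{a,d}\ =\ \max_{a\le y\le d}\bigl(\rho(V)_{a,y}+\rho(U)_{y,d}\bigr).$$
The term with $y=d$ is at most $\nu(a)+C+1$, so the maximum is attained at some $y\le c$. For this $y$ we have $\rho(V)_{a,y}=\nu(a)+1$, and hence $\rho(V)_{a,c}\ge\nu(a)+1$. Finally, Lemma~\ref{lemma_basic}(iii) gives
$$\xi+\xi'\ =\ \rho(V)_{a,b}+\rho(V)_{b,c}-\rho(V)_{b,b}-\nu(a)\ \ge\ \rho(V)_{a,c}-\nu(a)\ \ge\ 1 .$$
\end{proof}

The second lemma uses only that no term in \eqref{eq_product} exceeds the maximum.

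\begin{lemma}\label{lemma_tests}
We have $\sum_{i=1}^m\xi_i\le m-K$, and $\xi_u'+\xi_v'\le1$ for every edge $\{u,v\}$ of $G$.
\end{lemma}
\begin{proof}
Fix $j$ with $0\le j\le h$, write $\Sigma=\Sigma_j$, and suppose $\Sigma\le S\le S'\le\Sigma_j'$. By \eqref{eq_testvalue}, Lemma~\ref{lemma_basic}(i), equation \eqref{eq_product} and Lemma~\ref{lemma_decreasing},
$$\omega(\Sigma)\ \ge\ \rho(T)_{\Sigma,\Sigma_j'}\ \ge\ \rho(V)_{\Sigma,S}+\pi(S)+\mu(S')+f_5(\Sigma_j').$$
Using $\omega=\nu+\pi+\mu+f_5$ and \eqref{eq_toll}, we may rewrite this as
\begin{equation}\label{eq_upper}
\bigl(\rho(V)_{\Sigma,S}-\nu(\Sigma)\bigr)+\bigl(\pi(S)-\pi(\Sigma)\bigr)+\bigl(\mu(S')-\mu(\Sigma)\bigr)\ \le\ \eta(\ell_j)+\theta_j^* .
\end{equation}

First let $j=0$. Form $S$ from $\Sigma$ by replacing every $a_i$ with $b_i$, and form $S'$ from $\Sigma$ by replacing every $g_i$ with $b_i$. Then $\delta_S$ is the indicator function of $\{a_1,\dots,a_m\}$, and $\delta_{S'}$ is that of the union of the intervals $[g_i,a_i]$. Hence $\Sigma\le S\le S'\le\Sigma_0'$. By Lemma~\ref{lemma_basic}(ii), the first bracket in \eqref{eq_upper} is $\sum_i\xi_i$. The second is $0$, and the third is $mw_0=\eta(\ell_0)$. Thus $\sum_i\xi_i\le\theta^*_0=m-K$.

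Now let $j\ge1$ and $E_j=\{u,v\}$. Form $S$ from $\Sigma$ by replacing $b_u$ and $b_v$ with $c_u$ and $c_v$, and form $S'$ from $\Sigma$ by replacing every $g_i$ with $x_{ij}$. Then $\delta_S$ is the indicator function of $\{b_u,b_v\}$, and $\delta_{S'}$ is that of the union of the intervals $[g_i,x_{ij}-1]$. This union contains $b_u$ and $b_v$, since $x_{uj}>e_u$ and $x_{vj}>e_v$. Hence $\Sigma\le S\le S'\le\Sigma_j'$. The three brackets in \eqref{eq_upper} are now $\xi_u'+\xi_v'$, $2$ and $mw_j$. As $\eta(\ell_j)=mw_j+2$, we obtain $\xi_u'+\xi_v'\le\theta^*_j=1$.
\end{proof}

\begin{theorem}\label{thm_backward}
If $U$ is a right divisor of $T$, then $G$ has an independent set of size at least $K$.
\end{theorem}
\begin{proof}
Take a quotient $V$ and let $I=\{i:\xi_i'\ge1\}$. By Lemma~\ref{lemma_tests}, $I$ contains no edge. By Lemma~\ref{lemma_choice}, every vertex $i\notin I$ has $\xi_i\ge1$, so Lemma~\ref{lemma_tests} also gives $m-|I|\le m-K$.
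\end{proof}

\section{The Complexity of Division}\label{sec_complexity}

We can now prove the main result.

\begin{theorem}\label{thm_main}
The problem of deciding, given tableaux $T$ and $U$, whether $U$ is a right divisor of $T$ is NP-complete. It remains so when $U$ is given as a product of three weakly decreasing words.
\end{theorem}
\begin{proof}
A quotient has no more entries than $T$, and products can be computed in polynomial time by Schensted's algorithm. So the problem lies in NP.

Deciding whether a graph $G$ has an independent set of size at least $K$ is NP-complete \cite{Karp}. By Theorems~\ref{thm_forward} and~\ref{thm_backward}, such a set exists if and only if $U$ is a right divisor of $T$, where $T$ and $U$ are given by \eqref{eq_instance}. Here $n=2(h+1)+m(h+6)$ and $\Lambda=O(n^2)$, so the words defining $T$ and $U$ have length $O(n^4)$. These words and their tableaux can be computed from $G$ and $K$ in polynomial time.
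\end{proof}

In the setting of \cite{Brown,Monico} a quotient is known to exist and the task is to find one. This promise does not help.

\begin{corollary}\label{cor_search}
Suppose some algorithm, given $T$ and a right divisor $U$ of $T$, always finds a quotient in polynomial time. Then $\mathrm{P}=\mathrm{NP}$. If a randomised algorithm does so in expected polynomial time, then $\mathrm{RP}=\mathrm{NP}$.
\end{corollary}
\begin{proof}
Given arbitrary $T$ and $U$, run the algorithm for twice its time bound, and accept if it returns a tableau $V$ with $VU=T$. This procedure never accepts a non-divisor. It accepts a divisor with certainty in the deterministic case, and with probability at least $1/2$ in the randomised case, by Markov's inequality. Now apply Theorem~\ref{thm_main}.
\end{proof}

The theorem concerns Green's $\mathcal{L}$-order on the plactic monoid. The same conclusion holds for the $\mathcal{R}$-order and the $\mathcal{J}$-order.

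\begin{corollary}
Given tableaux $T$ and $U$, it is NP-complete to decide whether $T=UW$ for some $W$, and also to decide whether $T=VUW$ for some $V$ and $W$.
\end{corollary}
\begin{proof}
Both problems lie in NP. Reversing words and replacing each letter $y$ with $n+1-y$ induces an anti-automorphism of $\mathbb{P}_n$, which exchanges left and right divisors. This proves the first statement.

For the second, let $N$ be the number of entries of $T$ and adjoin a new least letter $0$. We claim that $U$ is a right divisor of $T$ if and only if $T0^N=V(U0^N)W$ for some $V$ and $W$. The forward implication is clear. Conversely, suppose such $V$ and $W$ exist. Comparing contents shows that neither contains $0$. A longest weakly increasing subsequence of $T0^N$ has length $N$, so the first row of this tableau is exactly $0^N$. The last letter of any word appears in the first row of its tableau, so $W$ is empty. Deleting the least letter respects Knuth equivalence, and therefore $T=VU$.
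\end{proof}

Our construction uses many repeated letters, but they can be removed by Schensted's device of standardisation \cite{Schensted}.

\begin{corollary}\label{cor_standard}
Given a standard tableau with $N$ entries and a sequence of distinct elements of $[N]$, it is NP-complete to decide whether some permutation of $[N]$ ending in this sequence has the given insertion tableau.
\end{corollary}
\begin{proof}
Membership of NP is clear. For a word or tableau $w$, form $\std(w)$ by replacing the occurrences of each letter $y$, from left to right, with new consecutive letters $y_1<y_2<\cdots$. The tableau of $\std(w)$ is the standardisation of the tableau of $w$.

Let $T$ be a tableau and $u$ a word. We may assume that no letter occurs more often in $u$ than in $T$, since otherwise $u$ is not a divisor. Form $u'$ from $u$ by numbering the occurrences of each letter $y$ consecutively from left to right, ending with the number of occurrences of $y$ in $T$. If $vu$ has tableau $T$, then $\std(vu)$ ends in $u'$ and has tableau $\std(T)$.

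Conversely, suppose a permutation $\sigma$ ends in $u'$ and has tableau $\std(T)$. In the row reading of $\std(T)$ each $y_s$ precedes $y_{s+1}$, and the Knuth relations never change the relative order of two consecutive values in a permutation. Hence $\sigma=\std(w)$, where $w$ is obtained by erasing the subscripts. The word $w$ ends in $u$ and has tableau $T$. So $(T,u)\mapsto(\std(T),u')$ is a reduction from the problem of Theorem~\ref{thm_main}.
\end{proof}

\begin{remark}
The permutations with a given insertion tableau form a one-sided Kazhdan--Lusztig cell of the symmetric group \cite{KL}, and those ending in a given sequence form a coset of a standard parabolic subgroup. So Corollary~\ref{cor_standard} shows that it is NP-hard to decide whether a given cell meets a given parabolic coset.
\end{remark}

\begin{remark}
The alphabet must be allowed to grow. A tableau over $[n]$ is determined by the number of times each letter $y$ occurs in each of the first $y$ rows. If $T$ has $N$ entries there are therefore at most $(N+1)^{n(n+1)/2}$ candidates for a quotient, and for fixed $n$ they can all be tried in polynomial time.
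\end{remark}

We do not know whether the number three in Theorem~\ref{thm_main} is best possible.

\begin{question}
Can one divide in polynomial time by a single weakly decreasing word, or by a product of two such words?
\end{question}

Finally, our results concern the worst case. They are consistent with the success of Monico's algorithm in practice, and they do not restore the security of plactic key agreement. In that scheme the tableaux $U$, $VU$ and $UW$ are public, and the shared secret is $VUW$. Any quotient of $VU$ by $U$ reveals the secret, but it is conceivable that the secret can be computed without finding a quotient.

\begin{question}
Can $VUW$ be computed in polynomial time from $U$, $VU$ and $UW$?
\end{question}

\end{document}
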